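\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\num}[1]{\par\vspace{0.5cm}\noindent\textbf{#1}}
\newcommand{\pf}{\par\vspace{0.2cm}\noindent\emph{Proof.} }
\newcommand{\rem}{\par\vspace{0.2cm}\noindent\textsl{Remark.} }
\newcommand{\case}[1]{\par\vspace{0.2cm}\noindent\hspace{0.5cm}#1}

\begin{document}

\title{\textbf{Jets and the smallest poles of\\ topological zeta functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Segers and Veys found all numbers less than $-(n-1)/2$ that are poles
of a local topological zeta function in $n=2$ or $n=3$ variables. We
give a short proof of their theorem, in which a reparametrization of
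jets replaces the analysis of embedded resolutions. The argument works
for every $n\geq 2$, so it also confirms the description that they
expected in higher dimension. It applies to the Hodge zeta function as
well.
\end{abstract}

\section{Introduction}

\noindent\textbf{(1.1)} Write $\mathcal{O}_n$ for the ring of
holomorphic germs at $0\in\C^n$, and consider a nonzero
$f\in\mathcal{O}_n$ with $f(0)=0$. Choose an embedded resolution $\pi$
of $f^{-1}\{0\}$ composed of blowing-ups. Let $E_k$, $k\in K$, be the
components of $\pi^{-1}(f^{-1}\{0\})$. Along $E_k$ the function
$f\circ\pi$ vanishes to some order $N_k$, and the Jacobian determinant
of $\pi$ to some order $\nu_k-1$. For $I\subset K$, let $F_I$ consist
of the points of $\pi^{-1}\{0\}$ that lie on $E_k$ exactly when
$k\in I$. The local topological zeta function of Denef and Loeser
\cite{DL1} is the rational function
\[ Z_f(s)=\sum_{I\subset K}\chi(F_I)\prod_{k\in I}\frac{1}{\nu_k+N_ks}. \]
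It depends neither on $\pi$ nor on the coordinates. Let
$\mathcal{P}_n$ be the set of all poles of all these functions in $n$
variables. Our aim is the following result.

\num{(1.2) Theorem.} \textsl{Let $n\geq 2$.}
\case{(i)} \textsl{The elements of $\mathcal{P}_n$ less than
$-(n-1)/2$ are exactly the numbers}
\[ -\frac{n-1}{2}-\frac{1}{i},\qquad i\in\Z_{>1}. \]
\case{(ii)} \textsl{Apart from $-1$, a given $Z_f(s)$ has at most one
pole in $]-\infty,-(n-1)/2]$.}
\case{(iii)} \textsl{If $n\geq 3$ and $\mult(f)\geq 3$, then $Z_f(s)$
has no pole less than $-(n-1)/2$.}

\vspace{0.2cm}\noindent
The cases $n=2$ and $n=3$ contain the main results of Segers and Veys
\cite[Theorems 2.8 and 3.0]{SV}. Statement (i) for general $n$ is the
expectation formulated in \cite[(1.5)]{SV}.

\num{(1.3)} The proof in \cite{SV} treats the two dimensions
separately. For curves it computes resolution graphs and applies
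Veys's criterion for a candidate pole to be a pole. For surfaces it
needs a suspension formula with twisted zeta functions, relations
between numerical data, and residue computations for the curve
configurations that can occur on an exceptional surface. Segers
adapted this method to Igusa's zeta function in \cite{Se1}.

For arbitrary $n$, Lemahieu, Segers and Veys \cite{LSV} showed that the
numbers in (i) belong to $\mathcal{P}_n$. Segers \cite{Se2} proved that
no pole is less than $-n/2$, by showing that numbers of solutions of
congruences are divisible by high powers of $p$. Segers, Van Proeyen
and Veys \cite{SVV} carried this over to jet spaces. These two papers
are the closest to ours. From them we take the idea of linearizing $f$
in the upper half of the coefficients of a jet, and the principle that
divisibility bounds the poles. They do not restrict the poles between
$-n/2$ and $-(n-1)/2$, and we know of no earlier proof of (i) for
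$n\geq 4$.

\num{(1.4)} We add one observation to that method. Linearization frees
about $m/2$ coefficients in each coordinate of an $m$-jet. A change of
the parameter $t$ does not affect the order of $f$ along the jet, and
it frees nearly \emph{all} coefficients in one coordinate. This raises
the count from $nm/2$ to $(n+1)m/2$, and so moves the bound from
$-n/2$ to $-(n-1)/2$. The precise statement is Proposition 3.2. The
germs that escape the improved bound have a weighted homogeneous
initial part with an isolated critical point, and the same partition
of the jets computes their zeta function.

No particular resolution is constructed, and none of the results
recalled in (1.3) is used. Besides the basic properties of Hodge
polynomials, we quote only the formula of Denef and Loeser for the
generating series of jets and the Morse lemma with parameters.

\section{Jets}

\noindent\textbf{(2.1)} We denote by $[X]\in\Z[u,v]$ the Hodge
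polynomial of a complex constructible set $X$. It is additive in
disjoint unions, multiplicative in products, and invariant under
bijective morphisms. Its value at $u=v=1$ is $\chi(X)$. Put
$L=[\C]=uv$ and $R=\Z[u^{\pm1},v^{\pm1}]$. For $a\in R$, let $\val(a)$
be the supremum of the integers $e$ with $a\in L^e\Z[u,v]$. It is
infinite only for $a=0$.

For $m\geq 1$ put $A_m=\C[t]/(t^{m+1})$, with the convention
$\ord 0=\infty$, and let $J_m=(tA_m)^n\cong\C^{nm}$ be the space of
$m$-jets at the origin. For $\gamma\in J_m$, the element
$f(\gamma)\in A_m$ depends polynomially on $\gamma$. Consider the
series
\[ Z(T)=\sum_{m\geq1}L^{-nm}\,[\{\gamma\in J_m\mid \ord f(\gamma)=m\}]\,T^m
   \ \in R[[T]]. \]
The formula of Denef and Loeser \cite[Theorem 2.2.1]{DL2} states that
\begin{equation}\label{DL}
Z(T)=\sum_{I\subset K}[F_I]\prod_{k\in I}
\frac{(L-1)L^{-\nu_k}T^{N_k}}{1-L^{-\nu_k}T^{N_k}}.
\end{equation}
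(It is stated there for regular functions. The proof concerns only
jets centred on the projective fibre $\pi^{-1}\{0\}$ and applies to
holomorphic germs; compare \cite[(4.2)]{SV}.)

To recover $Z_f(s)$, substitute
\begin{equation}\label{subst}
u=v=e^{h/2},\qquad T=e^{-sh},
\end{equation}
and expand in powers of $h$. Then $1-L^{-\nu}T^N$ becomes
$(\nu+Ns)h+O(h^2)$, and $L-T$ becomes $(s+1)h+O(h^2)$. By (\ref{DL}),
the rational function $Z(T)$ becomes $Z_f(s)+O(h)$.

\num{(2.2)} For a constructible set $X\subset J_m$ we define
\[ \Delta(X)=L\,[\{\gamma\in X\mid f(\gamma)=0\}]
            -[\{\gamma\in X\mid f(\gamma)\in\C t^m\}]. \]
This is additive in $X$. It plays the role of the exponential sum in
Igusa's theory (see \cite[1.4]{De}). Put $\delta_m=L^{-nm}\Delta(J_m)$
and $p_m=L^{-nm}[\{\gamma\in J_m\mid f(\gamma)\in\C t^m\}]$. Then
$p_1=1$, and truncation of jets gives
$p_{m+1}=L^{-nm}[\{\gamma\in J_m\mid f(\gamma)=0\}]$. Hence
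$\delta_m=Lp_{m+1}-p_m$, while the coefficient of $T^m$ in $Z(T)$ is
$p_m-p_{m+1}$. Comparing coefficients, we find
\begin{equation}\label{ZD}
(L-T)Z(T)=(L-1)T-(1-T)\sum_{m\geq1}\delta_mT^m.
\end{equation}

\num{(2.3) Lemma.} \textsl{Let $\lambda>0$. If
$\val(\delta_m)\geq-\lambda m$ for all $m$, then $(s+1)Z_f(s)$ has no
pole less than $-\lambda$.}

\pf Call $G=\sum a_mT^m\in R[[T]]$ \emph{bounded} if
$\val(a_m)+\lambda m$ is bounded below. Sums and polynomial multiples
of bounded series are bounded. Suppose that $G$ is bounded and that
$(1-L^{-\nu}T^N)G$ is a polynomial, where $\nu/N>\lambda$. For large
$m$ we then have $a_m=L^{e\nu}a_{m+eN}$ for all $e\geq0$. The value of
$\val$ on the right hand side tends to infinity with $e$, so $a_m=0$.
Thus $G$ is itself a polynomial.

Now let $K'=\{k\in K\mid\nu_k/N_k\leq\lambda\}$ and
\[ P=(L-T)Z(T)\prod_{k\in K'}(1-L^{-\nu_k}T^{N_k}). \]
This series is bounded by (\ref{ZD}). By (\ref{DL}), its product with
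the factors $1-L^{-\nu_k}T^{N_k}$, $k\notin K'$, is a polynomial.
Removing these factors one at a time, we see that $P\in R[T]$. So
(\ref{subst}) sends $P$ into $\Q[s][[h]]$. The coefficient of
$h^{|K'|+1}$ in the image is
$(s+1)Z_f(s)\prod_{k\in K'}(\nu_k+N_ks)$, which is therefore a
polynomial in $s$. $\qquad\Box$

\num{(2.4) Lemma.} \textsl{Let $\beta\in J_m$, and let $X\subset J_m$
be a constructible set with $X+\C\beta=X$. Suppose that for each
$\gamma\in X$ there is a $b\in\C^{\times}$ such that
$f(\gamma+z\beta)=f(\gamma)+bzt^m$ for all $z\in\C$. Then
$\Delta(X)=0$.}

\pf The morphism $(\gamma,z)\mapsto\gamma+z\beta$ is a bijection from
$\{\gamma\in X\mid f(\gamma)=0\}\times\C$ onto
$\{\gamma\in X\mid f(\gamma)\in\C t^m\}$. $\qquad\Box$

\section{Weights}

\noindent\textbf{(3.1)} Let $w=(w_1,\ldots,w_n)$ consist of rational
numbers in $]0,1]$, and put $|w|=w_1+\cdots+w_n$. The weight of a
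monomial $x^\alpha$ is $\sum w_j\alpha_j$. We call $w$
\emph{admissible} for $f$ if all monomials in $f$ have weight at least
$1$. The sum of the terms of weight $1$ is then denoted by $f_w$.

Fix an admissible $w$ and an integer $m\geq1$. We partition $J_m$
according to the number $\min_j(\ord\gamma_j)/w_j$. Let $X_{\geq m}$ be
the set where it is at least $m$. For $r<m$, let $X_r$ be the set where
it equals $r$; only finitely many $X_r$ are nonempty. For $0<r\leq m$,
let $a_r(\gamma)\in\C^n$ be the vector whose $j$th entry is the
coefficient of $t^{w_jr}$ in $\gamma_j$. This entry is $0$ if
$w_jr\notin\Z$.

On $X_{\geq m}$ we have $f(\gamma)=f_w(a_m(\gamma))t^m$. The vector
$a_m(\gamma)$ runs through
\[ U_m=\{a\in\C^n\mid a_j=0 \mbox{ whenever } w_jm\notin\Z\}, \]
and the $nm-\sum_j\lfloor w_jm\rfloor$ higher coefficients of $\gamma$
are free. Therefore
\begin{equation}\label{deep}
\Delta(X_{\geq m})=L^{nm-\sum_j\lfloor w_jm\rfloor}\,\varepsilon_m,
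\qquad \varepsilon_m:=L\,[\{a\in U_m\mid f_w(a)=0\}]-[U_m].
\end{equation}

Now let $\gamma\in X_r$ with $r<m$. Call $\beta\in J_m$ \emph{small}
if $\ord\beta_j>w_jr+(m-r)/2$ for all $j$. For small $\beta$ we have
$\gamma+\beta\in X_r$ and $a_r(\gamma+\beta)=a_r(\gamma)$, and
moreover
\begin{equation}\label{taylor}
f(\gamma+\beta)=f(\gamma)+\sum_{j=1}^n(\partial_jf)(\gamma)\,\beta_j
\qquad\mbox{in } A_m.
\end{equation}
Indeed, expand a monomial of $f$ at $\gamma+\beta$. A term with two or
more factors from $\beta$ has order larger than
$r+2\cdot(m-r)/2=m$.

\num{(3.2) Proposition.} \textsl{Let $w$ be admissible for $f$ and put
$\lambda=\max\{|w|,(n-1)/2\}$. Then $(s+1)Z_f(s)$ has no pole less than
$-\lambda$.}

\pf By (2.3), it is enough to partition $J_m$ into sets $X$ with
$\val\Delta(X)\geq(n-\lambda)m$. The set $X_{\geq m}$ has this property
by (\ref{deep}). We divide each $X_r$, $r<m$, according to the first
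index $j$ with $\ord\gamma_j=w_jr$. Let $X$ be a nonempty piece, with
index $j$, and let $k$ be the integer $w_jr$.

\case{\textsl{Step 1: reparametrization.}} Let $\Phi\cong\C^{m-k}$ be
the set of polynomials $\varphi=t+b_1t^2+\cdots+b_{m-k}t^{m-k+1}$. The
substitution $t\mapsto\varphi$ is an automorphism of $A_m$ that
preserves orders, and $f(\gamma\circ\varphi)=f(\gamma)\circ\varphi$.
Extracting a $k$th root, we can write an element of order $k$ of $A_m$
in exactly one way as $a\varphi^k$, with $a\in\C^\times$ and
$\varphi\in\Phi$. So if
\[ X'=\{\gamma\in X\mid\gamma_j\in\C^\times t^k\}, \]
then $(\gamma,\varphi)\mapsto\gamma\circ\varphi$ is a bijective
morphism $X'\times\Phi\to X$ that respects the order of $f(\gamma)$.
Hence $\Delta(X)=L^{m-k}\Delta(X')$.

\case{\textsl{Step 2: linearization.}} Let $V$ be the $A_m$-module of
small $\beta$ with $\beta_j=0$. Then $X'+V=X'$. For $\gamma\in X'$, the
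map
\[ \ell_\gamma:V\to A_m,\qquad\beta\mapsto f(\gamma+\beta)-f(\gamma), \]
is $A_m$-linear by (\ref{taylor}). Its additivity implies that
$\ell_{\gamma+\beta}=\ell_\gamma$ for all $\beta\in V$.

Order the monomial $\C$-basis of $V$, whose vectors have one entry
equal to a power of $t$ and all other entries zero. If
$\ell_\gamma\neq0$, some basis vector has nonzero image. Multiplying it
by a suitable power of $t$, we get a basis vector with image in
$\C^\times t^m$. Divide $\{\gamma\in X'\mid\ell_\gamma\neq0\}$
according to the first basis vector with image in $\C^\times t^m$. The
pieces are constructible and stable under $V$, so $\Delta$ vanishes on
each of them by (2.4).

The remaining set $\{\gamma\in X'\mid\ell_\gamma=0\}$ is the product of
$V$ with a constructible subset of a linear complement of $V$, and
$f(\gamma)$ does not depend on the factor $V$. Hence $L^{\dim V}$
divides $\Delta(X')$.

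\vspace{0.2cm}
The two steps together give
\begin{align*}
\val\Delta(X)\ \geq\ m-k+\dim V
 &\ \geq\ m-w_jr+\sum_{l\neq j}\Bigl(m-w_lr-\frac{m-r}{2}\Bigr)\\
 &\ =\ nm-|w|\,r-\frac{n-1}{2}\,(m-r)\ \geq\ (n-\lambda)m.
 \qquad\Box
\end{align*}

\num{(3.3) Proposition.} \textsl{Let $w$ be admissible for $f$, and
suppose that the origin is the only critical point of $f_w$. Let $d$ be
a common denominator of the $w_j$. Then \textup{(\ref{subst})} sends
$\varepsilon_m$ to $c_mh+O(h^2)$ for some $c_m\in\Q$, and}
\[ (s+1)Z_f(s)=1-\frac{c\,s}{s+|w|},\qquad
   c=\frac{c_1+\cdots+c_d}{d}. \]

\pf We first show that $\Delta(X_r)=0$ for $r<m$. For $\gamma\in X_r$
the vector $a=a_r(\gamma)$ is nonzero, so we can divide $X_r$ according
to the first $j$ with $(\partial_jf_w)(a)\neq0$. On a nonempty piece,
$(\partial_jf)(\gamma)$ has leading term
$(\partial_jf_w)(a)\,t^{(1-w_j)r}$; in particular $(1-w_j)r\in\Z$. Let
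$\beta$ have $j$th entry $t^{m-(1-w_j)r}$ and all other entries zero.
The exponent equals $w_jr+(m-r)$, so $\beta$ is small and the piece is
stable under $\C\beta$. By (\ref{taylor}) we have
$f(\gamma+z\beta)=f(\gamma)+(\partial_jf_w)(a)\,zt^m$, and (2.4)
applies.

Thus $\delta_m=L^{-\sum_j\lfloor w_jm\rfloor}\varepsilon_m$ by
(\ref{deep}). Since $\varepsilon_{m+d}=\varepsilon_m$, we obtain
\begin{equation}\label{periodic}
\sum_{m\geq1}\delta_mT^m=
\frac{\delta_1T+\cdots+\delta_dT^d}{1-L^{-d|w|}T^d}.
\end{equation}
Both $U_m$ and the weighted cone $\{a\in U_m\mid f_w(a)=0\}$ have Euler
characteristic $1$, so $\varepsilon_m$ vanishes at $u=v=1$. Hence
(\ref{subst}) sends $\varepsilon_m$ and $\delta_m$ to $c_mh+O(h^2)$,
and it sends (\ref{periodic}) to $c/(s+|w|)+O(h)$. Now compare the
coefficients of $h$ in (\ref{ZD}). $\qquad\Box$

\rem That only $-1$ and $-|w|$ can be poles of such a germ is known;
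see Blanco, Budur and van der Veer \cite{BBV}. For weighted homogeneous
$f$ there is also a computation with jets by Sebag; see the account in
\cite[Section 1.3]{NY}.

\num{(3.4)} \textsl{Example.} Let $f=x_1^2+\cdots+x_{n-1}^2+x_n^i$ with
$i\geq2$, and let $w=(1/2,\ldots,1/2,1/i)$. We check that
$-|w|=-(n-1)/2-1/i$ is a pole of $Z_f(s)$, as was shown in \cite{LSV}.

For a polynomial $p$ in $k$ variables put
$\varepsilon(p)=L[\{p=0\}]-L^k$, so that
$\varepsilon_m=\varepsilon(f|_{U_m})$. If $x$ and $y$ are new
variables, then $[\{p+xy=0\}]=(L-1)L^k+L[\{p=0\}]$, and hence
$\varepsilon(p+xy)=L\,\varepsilon(p)$. So deleting two squares from
$f|_{U_m}$, together with their variables, divides $\varepsilon$ by
$L$. We end with one of the following:
\begin{itemize}
\item the zero polynomial in no variables, with $\varepsilon=L-1$;
\item $x^2$ or $y^i$ in one variable, with $\varepsilon=0$;
\item $x^2+y^i$, with $\varepsilon=0$ for odd $i$ and
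$\varepsilon=L(L-1)$ for even $i$.
\end{itemize}
Every $c_m$ is therefore $0$ or $1$, and $c_1=1$ because $U_1=\{0\}$.
So $c>0$, and $-|w|$ is a pole by (3.3).

\section{The smallest poles}

It remains to choose the weights. The cases below are the first steps
of Arnold's classification of simple singularities \cite{AGV}. We need
no normal forms, so the argument is short enough to give in full.

\num{(4.1) Lemma.} \textsl{Let $n\geq1$, and let $f\in\mathcal{O}_n$ be
zero or of multiplicity at least $2$. In suitable holomorphic
coordinates, one of the following holds.}
\case{(A)} \textsl{For every $\eta>0$ there is an admissible $w$ with
$|w|\leq(n-1)/2+\eta$.}
\case{(B)} \textsl{There is an admissible $w$ such that the origin is
the only critical point of $f_w$ and $|w|=(n-1)/2+1/i$ for some
$i\in\Z_{>1}$.}

\pf We use induction on $n$. The zero germ satisfies (A). If $n=1$ and
$f$ has order $i$, then (B) holds with $w_1=1/i$. Let $n\geq2$.

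\case{(a)} Let $\mult(f)=2$. By the Morse lemma with parameters
\cite[Section 11]{AGV}, there are coordinates in which
$f=g(x_1,\ldots,x_{n-1})+x_n^2$, with $g$ zero or of multiplicity at
least $2$. Apply the induction hypothesis to $g$ and put $w_n=1/2$.

\case{(b)} If $n\geq3$ and $\mult(f)\geq3$, take all weights equal to
$1/3$. If $n=2$ and $\mult(f)\geq4$, take both equal to $1/4$. In both
cases $|w|\leq(n-1)/2$, so (A) holds.

\case{(c)} Let $n=2$ and $\mult(f)=3$. In suitable linear coordinates
$(x,y)$, the cubic part of $f$ is $x^3+xy^2$, $xy^2$ or $y^3$.

\case{(c.1)} For $x^3+xy^2$, the weights $(1/3,1/3)$ give (B) with
$i=6$.

\case{(c.2)} For $xy^2$, the germ $x^{-2}(\partial_yf)(x,xz)$ is
holomorphic and congruent to $2z$ modulo $x$. By the implicit function
theorem it vanishes along a curve $z=z(x)$ with $z(0)=0$. Taking
$y-xz(x)$ as the new coordinate $y$, we keep the cubic part and get
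$(\partial_yf)(x,0)=0$. Thus
\[ f=b(x)+y^2\bigl(x+q(x,y)\bigr),\qquad \ord b\geq4,\quad\mult(q)\geq2. \]
The weights $w=(1/k,(k-1)/(2k))$ are admissible for all integers $k$
with $4\leq k\leq\ord b$, and $|w|=1/2+1/(2k)$. If $b=0$, this gives
(A). Otherwise take $k=\ord b$. Then $f_w=xy^2+ax^k$ with $a\neq0$, and
(B) holds with $i=2k$.

\case{(c.3)} For $y^3$, give $y$ the weight $1/3$. If $x$ has weight
$1/6$, the only monomials of degree at least $4$ and weight less than
$1$ are $x^4$, $x^3y$ and $x^5$. If none of them occurs in $f$, then
(A) holds. Otherwise take the first one that occurs, and raise the
weight of $x$ until this monomial has weight $1$. All other monomials
of degree at least $4$ in $f$ then have weight larger than $1$. We get
(B) with the following data, where $a\neq0$.
\[
\begin{array}{c|c|c}
f_w & w & i\\ \hline
y^3+ax^4  & (1/4,1/3) & 12\\
y^3+ax^3y & (2/9,1/3) & 18\\
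y^3+ax^5  & (1/5,1/3) & 30
\end{array}
\]
This covers all cases. $\qquad\Box$

\num{(4.2)} \emph{Proof of Theorem 1.2.} If $\mult(f)=1$, then
$Z_f(s)=1/(s+1)$. Otherwise we apply (4.1). In case (A), Proposition
3.2 shows that every pole other than $-1$ is at least $-(n-1)/2$. In
case (B), Proposition 3.3 shows that the only possible pole other than
$-1$ is $-(n-1)/2-1/i$. This proves (ii).

The number $-1$ is less than $-(n-1)/2$ only for $n=2$, and then it
equals $-1/2-1/2$. So every pole less than $-(n-1)/2$ is one of the
numbers in (i), and all these numbers occur by (3.4). Finally, (iii) is
Proposition 3.2 with all weights equal to $1/3$, because
$n/3\leq(n-1)/2$ and $1\leq(n-1)/2$ for $n\geq3$. $\qquad\Box$

\rem The germs in case (B) are the simple singularities $A_k$, $D_k$,
$E_6$, $E_7$ and $E_8$, and $i$ is the Coxeter number of the root
system with the same name.

\section{Other zeta functions}

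\noindent\textbf{(5.1)} Up to the factor $L^{-n}$, the local Hodge zeta
function of $f$ is $Z(L^{-s})$. As in \cite[(4.4)]{SV}, a real number
$s_0$ is called a pole if the rational function $Z(T)$ has a pole at
$T=L^{-s_0}$. Theorem 1.2 holds for these poles too. Indeed, the proof
of (2.3), and formula (\ref{periodic}) combined with (\ref{ZD}),
restrict the denominator of $Z(T)$ before (\ref{subst}) is applied. In
Example 3.4 the numerator of (\ref{periodic}) is positive for real
$L>1$ and $T=L^{|w|}$, so $-|w|$ is again a pole.

\num{(5.2)} Our computations with jets are valid in the Grothendieck
ring of varieties. The same restrictions on the denominator therefore
hold for the motivic zeta function over any quotient of that ring in
which $L$ is not a zero divisor and no nonzero element is divisible by
all powers of $L$. The ring used in \cite[(4.1)]{SVV} is such a
quotient. We make no claim about motivic poles without passing to a
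quotient, nor about Igusa's $p$-adic zeta function.

{\footnotesize
\begin{thebibliography}{BBV}

\bibitem[AGV]{AGV} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko,
\emph{Singularities of differentiable maps, Vol.~I}, Birkh\"auser,
1985.

\bibitem[BBV]{BBV} G. Blanco, N. Budur and R. van der Veer,
\emph{Monodromy conjecture for semi-quasihomogeneous hypersurfaces},
arXiv:2106.11015.

\bibitem[De]{De} J. Denef, \emph{Report on Igusa's local zeta
function}, S\'em. Bourbaki 741, Ast\'erisque \textbf{201--203} (1991),
359--386.

\bibitem[DL1]{DL1} J. Denef and F. Loeser, \emph{Caract\'eristiques
d'Euler--Poincar\'e, fonctions z\^eta locales et modifications
analytiques}, J. Amer. Math. Soc. \textbf{5} (1992), 705--720.

\bibitem[DL2]{DL2} J. Denef and F. Loeser, \emph{Motivic Igusa zeta
functions}, J. Algebraic Geom. \textbf{7} (1998), 505--537.

\bibitem[LSV]{LSV} A. Lemahieu, D. Segers and W. Veys, \emph{On the
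poles of topological zeta functions}, Proc. Amer. Math. Soc.
\textbf{134} (2006), 3429--3436.

\bibitem[NY]{NY} K.~H. Nguyen and T. Yasuda, \emph{On Igusa's
conjectures for weighted homogeneous polynomials with isolated
singularities}, arXiv:2610.12222.

\bibitem[Se1]{Se1} D. Segers, \emph{On the smallest poles of Igusa's
$p$-adic zeta functions}, Math. Z. \textbf{252} (2006),
arXiv:math/0509042.

\bibitem[Se2]{Se2} D. Segers, \emph{Lower bound for the poles of
Igusa's $p$-adic zeta functions}, Math. Ann. \textbf{336} (2006),
arXiv:math/0509043.

\bibitem[SV]{SV} D. Segers and W. Veys, \emph{On the smallest poles of
topological zeta functions}, Compositio Math. \textbf{140} (2004),
arXiv:math/0305235.

\bibitem[SVV]{SVV} D. Segers, L. Van Proeyen and W. Veys, \emph{The
motivic zeta function and its smallest poles}, J. Algebra \textbf{317}
(2007), arXiv:0710.5911.

\end{thebibliography}}

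\end{document}
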